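\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{exam}{Example}

\newcommand{\oS}{\overline S}
\newcommand{\oT}{\overline T}
\newcommand{\oU}{\overline U}
\newcommand{\oV}{\overline V}
\newcommand{\oE}{\overline E}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{On pentagon and ten-term relations as exchange relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashaev and Sergeev showed that two pentagon equations and a ten-term
relation yield solutions of both the tetrahedron and the four-simplex
equation. We derive the two statements from a single factorization along
three auxiliary lines, each line accounting for one of the three hypotheses.
Neither simplex equation has to be expanded, and nothing is assumed
invertible. The converse statements follow by the same method.
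\end{abstract}

\section{Introduction}

The Yang--Baxter equation \cite{Yan,Bax} belongs to the family of simplex
equations \cite{BS}, which provide commuting transfer matrices on lattices of
increasing dimension. The next two members of the family are the tetrahedron
equation (TE) \cite{Zam} and the four-simplex equation (FSE).

To write them down, fix an associative unital algebra $A\ne0$ over a field.
Subscripts, which we call labels, indicate the factors of $A^{\otimes n}$ in
which an element is placed. We adjoin to $A^{\otimes n}$ the permutations of
the factors and denote the transpositions by $P_{ij}$. Two rules of
calculation will be used: elements with no common label commute, and moving
$P_{ij}$ past an element interchanges the labels $i$ and $j$ in it. The TE
and the FSE read
\begin{gather}
R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123},\label{te}\\
B_{0123}B_{0456}B_{1478}B_{2579}B_{3689}=
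B_{3689}B_{2579}B_{1478}B_{0456}B_{0123}.\label{fse}
\end{gather}

Our aim is to simplify the proof of the main result of Kashaev and Sergeev
\cite{KS}.

\medskip\noindent{\bf Theorem.} {\it Let $S,\oS\in A^{\otimes2}$ satisfy the
two pentagon equations and the ten-term relation
\begin{gather}
S_{12}S_{13}S_{23}=S_{23}S_{12},\label{s1}\\
\oS_{23}\oS_{13}\oS_{12}=\oS_{12}\oS_{23},\label{s2}\\
\oS_{12}S_{13}\oS_{14}S_{24}\oS_{34}=
S_{24}\oS_{34}S_{14}\oS_{12}S_{13}.\label{s3}
\end{gather}
Then the elements
\begin{equation}\label{rb}
R_{123}=\oS_{13}P_{23}S_{13},\qquad B_{0123}=\oS_{13}P_{01}P_{23}S_{13}
\end{equation}
satisfy the TE and the FSE, respectively.}
\medskip

A reduction of the TE to the pentagon equation was proposed earlier by
Maillet \cite{Mai}. The method of \cite{KS} is to substitute (\ref{rb}) into
each simplex equation separately and to eliminate all the permutations. For
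the TE this calculation is written out by Kassotakis
\cite[Theorem 3.3]{Kass}, who notes that it needs no invertibility. For the
FSE it splits the equation into three disjoint parts, see \cite[Sec.~2]{Ser}.
Dimakis and M\"uller-Hoissen \cite{DM} explained the splitting by a
three-color decomposition of higher Bruhat orders (see also \cite{DK}), and
Mihalache and Mochida \cite{MM} extended both constructions to all
dimensions in a graphical formalism.

Direct substitution takes two separate calculations: one with four
transpositions on each side, acting on six labels, and one with ten
transpositions on each side, acting on ten labels. Here both equations are
read as one relation $WLLL=LLLW$, with $W=R_{123}$ for the TE and
$W=B_{0123}B_{0456}$ for the FSE. For the TE such a reading is standard
\cite{Kor,BSe}. The observation we add is that, by a calculation with
permutations of only three labels, $LLL$ is a product of three short words,
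and that (\ref{s1})--(\ref{s3}) are just the rules for moving $W$ through
these words one at a time. As in the direct proofs, each hypothesis is used
once for each equation. What is saved is the expansion of the two equations
and the search for the hypotheses inside them.

Sec.~\ref{sec:lines} contains the factorization, and Sec.~\ref{sec:main}
completes the proof of the Theorem. Sec.~\ref{sec:conv}, which that proof
does not need, recovers the accompanying converse statements of \cite{KS}.
No result from the literature is assumed.

\section{Factorization along three lines}\label{sec:lines}

We abbreviate $S_{ix}$ and $\oS_{ix}$ to $S_i$ and $\oS_i$, where $x$ is one
and the same extra label. A bracket $(\ldots)_a$ means that $x=a$ inside it.

Let $1,2,3,a,b,c$ be distinct labels, and let $1',2',3'$ be either equal to
$1,2,3$, respectively, or three new labels. For arbitrary
$S,\oS\in A^{\otimes2}$ put
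\[
L^i_{ab}=\oS_{i'b}S_{ia}P_{ab},\qquad i=1,2,3,
\]
and likewise for the pairs $ac$ and $bc$. One may picture $L^i$ as a crossing
of two lines, at which one line picks up $S_i$ and the other picks up
$\oS_{i'}$. A product of three crossings can then be read along the lines.

\begin{prop}\label{lines}
We have
\begin{equation}\label{fact}
\begin{aligned}
L^1_{ab}L^2_{ac}L^3_{bc}&=
(\oS_{2'})_c\,(\oS_{1'}S_2\oS_{3'})_b\,(S_1S_3)_a\,P_{ac},\\
L^3_{bc}L^2_{ac}L^1_{ab}&=
(\oS_{3'}\oS_{1'})_c\,(S_3\oS_{2'}S_1)_b\,(S_2)_a\,P_{ac}.
\end{aligned}
\end{equation}
Consequently, if an element $W$ does not involve $a,b,c$ and obeys the
exchange relations
\begin{equation}\label{exch}
\begin{gathered}
W\,S_1S_3=S_2\,W,\qquad W\,\oS_{2'}=\oS_{3'}\oS_{1'}\,W,\\
W\,\oS_{1'}S_2\oS_{3'}=S_3\oS_{2'}S_1\,W,
\end{gathered}
\end{equation}
then
\begin{equation}\label{wlll}
W\,L^1_{ab}L^2_{ac}L^3_{bc}=L^3_{bc}L^2_{ac}L^1_{ab}\,W.
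\end{equation}
\end{prop}
{\it Proof}. Since $P_{ab}P_{ac}P_{bc}=P_{bc}P_{ac}P_{ab}=P_{ac}$, the two
triple products are
\begin{gather*}
\oS_{1'b}S_{1a}\cdot\oS_{2'c}S_{2b}\cdot\oS_{3'b}S_{3a}\cdot P_{ac},\\
\oS_{3'c}S_{3b}\cdot\oS_{2'b}S_{2a}\cdot\oS_{1'c}S_{1b}\cdot P_{ac}.
\end{gather*}
Sort the six factors by their letters in the order $c,b,a$, keeping the order
of factors with the same letter. The two factors coming from one $L$ are
already sorted, so only factors with no common label are interchanged. This
gives (\ref{fact}). Moving $W$ through the three brackets in turn gives
(\ref{wlll}).\eop

\section{Three- and four-simplex relations}\label{sec:main}

With the last label suppressed, equations (\ref{s1})--(\ref{s3}) say that,
for distinct $i,j,k$,
\begin{equation}\label{rules}
\begin{gathered}
S_{ij}\cdot S_iS_j=S_j\cdot S_{ij},\qquad
\oS_{ij}\cdot\oS_j=\oS_j\oS_i\cdot\oS_{ij},\\
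\oS_{ij}S_{ik}\cdot\oS_iS_j\oS_k=S_j\oS_kS_i\cdot\oS_{ij}S_{ik}.
\end{gathered}
\end{equation}
These rules already have the shape of (\ref{exch}), and it remains to choose
$W$.

\begin{prop}\label{pte}
Equations (\ref{s1})--(\ref{s3}) imply the TE for $R$.
\end{prop}
{\it Proof}. Write $a,b,c$ for $4,5,6$ and take $i'=i$. Then
$R_{iab}=L^i_{ab}$, so the TE is (\ref{wlll}) with
$W=R_{123}=\oS_{13}S_{12}P_{23}$. The rules (\ref{rules}), applied in the
square brackets, give (\ref{exch}):
\begin{equation}\label{three}
\begin{aligned}
W\,S_1S_3&=\oS_{13}\,[S_{12}S_1S_2]\,P_{23}=S_2\,W,\\
W\,\oS_2&=[\oS_{13}\oS_3]\,S_{12}P_{23}=\oS_3\oS_1\,W,\\
W\,\oS_1S_2\oS_3&=[\oS_{13}S_{12}\oS_1S_3\oS_2]\,P_{23}=S_3\oS_2S_1\,W.
\end{aligned}
\end{equation}
Thus Proposition~\ref{lines} applies.\eop

\begin{prop}\label{pfse}
Equations (\ref{s1})--(\ref{s3}) imply the FSE for $B$.
\end{prop}
{\it Proof}. Write $1',2',3',a,b,c$ for $4,\ldots,9$, and put
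\[
W=B_{0123}B_{01'2'3'},\qquad Q=P_{11'}P_{22'}P_{33'}.
\]
We have $B_{ii'ab}=L^i_{ab}P_{ii'}$ and $QB_{01'2'3'}B_{0123}=WQ$, so the FSE
is (\ref{wlll}) multiplied on the right by $Q$. By (\ref{rb}),
\begin{equation}\label{w}
W=(S_{02})\,(\oS_{1'3'})\,(\oS_{13}S_{12'})\,\pi,\qquad
\pi=P_{01}P_{01'}P_{23}P_{2'3'}.
\end{equation}
The three brackets have no labels in common. Move $W$ through each word in
the first column of the table
\[
\begin{array}{ccccc}
S_1S_3&\longmapsto&S_0S_2&\longmapsto&S_2,\\[2pt]
\oS_{2'}&\longmapsto&\oS_{3'}&\longmapsto&\oS_{3'}\oS_{1'},\\[2pt]
\oS_{1'}S_2\oS_{3'}&\longmapsto&\oS_1S_3\oS_{2'}&\longmapsto&S_3\oS_{2'}S_1.
\end{array}
\]
The first arrow is the relabelling by $\pi$. In the $n$-th row, the second
arrow is the $n$-th rule (\ref{rules}) for the $n$-th bracket of (\ref{w}),
while the other two brackets commute with the word. This is (\ref{exch}), and
Proposition~\ref{lines} applies.\eop

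\medskip
The Theorem is proved. We used only the two rules of calculation from the
Introduction, so the proof also holds for operators on function spaces and
for maps of Cartesian powers of a set.

\begin{exam}
\rm Let $A$ be the algebra of operators on functions on a finite group, and
let $(S\varphi)(u,v)=\varphi(uv,v)$, $\oS=S^{-1}$. Then
$(R\varphi)(u,v,w)=\varphi(t,w,v)$ with $t=uw^{-1}v$. If $g$ is the variable
carrying the suppressed label, the two sides of the three relations
(\ref{three}) act by substituting
\[
(tg,\,w,\,vg),\qquad (t,\,wg^{-1},\,v),\qquad (tg^{-1},\,wg,\,vg^{-1}),
\]
respectively, for $(u,v,w)$.
\end{exam}

\section{Converse statements}\label{sec:conv}

The three propositions of this section correspond to Propositions 6, 4 and~5
of \cite{KS}.

\begin{prop}
Let $S,\oS$ be invertible. Then $B$ satisfies the FSE if and only if some
nonzero scalar multiples of $S$ and $\oS$ satisfy (\ref{s1})--(\ref{s3}).
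\end{prop}
{\it Proof}. The FSE is homogeneous, so sufficiency follows from
Proposition~\ref{pfse}. Conversely, (\ref{fact}) and (\ref{w}) hold for all
$S,\oS$, and they turn the FSE into
\begin{multline*}
(S_{02}S_0S_2)_a\,(\oS_{1'3'}\oS_{3'})_c\,
(\oS_{13}S_{12'}\oS_1S_3\oS_{2'})_b\\
=(S_2S_{02})_a\,(\oS_{3'}\oS_{1'}\oS_{1'3'})_c\,
(S_3\oS_{2'}S_1\oS_{13}S_{12'})_b.
\end{multline*}
This is the known splitting mentioned in the Introduction. Each side is a
tensor product of three nonzero elements. Hence the brackets on the left are
$\lambda,\mu,\nu$ times those on the right, for scalars with
$\lambda\mu\nu=1$. Then $\lambda^{-1}S$ and $\mu\oS$ satisfy
(\ref{rules}).\eop

\medskip
The normalization, left implicit in \cite{KS}, is needed: over $\mathbb C$
the scalars $S=2$, $\oS=1$ give a solution of the FSE but violate (\ref{s1}).

For the TE, write $R[X,Y]=X_{13}P_{23}Y_{13}$, let $T,\oT\in A^{\otimes2}$ be
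invertible, and consider the following variant of (\ref{rules}):
\begin{equation}\label{st}
\begin{gathered}
S_{ij}\cdot T_iT_j=T_j\cdot T_{ij},\qquad
\oT_{ij}\cdot\oT_j=\oT_j\oT_i\cdot\oS_{ij},\\
\oS_{ij}T_{ik}\cdot\oT_iT_j\oT_k=T_j\oT_kT_i\cdot\oT_{ij}S_{ik}.
\end{gathered}
\end{equation}
With these rules, the three lines of (\ref{three}) give, for any
$X\in A^{\otimes2}$,
\begin{equation}\label{mixed}
\begin{gathered}
R[X,S]\,T_1T_3=T_2\,R[X,T],\qquad R[\oT,X]\,\oT_2=\oT_3\oT_1\,R[\oS,X],\\
R[\oS,T]\,\oT_1T_2\oT_3=T_3\oT_2T_1\,R[\oT,S].
\end{gathered}
\end{equation}

\begin{prop}
The element $R[\oT,T]$ satisfies the TE if and only if (\ref{st}) holds for
some invertible $S,\oS\in A^{\otimes2}$.
\end{prop}
{\it Proof}. Use (\ref{fact}) with $i'=i$ and with $T,\oT$ in place of
$S,\oS$. If (\ref{st}) holds, then on passing the lines $c,b,a$ the element
$R[\oT,T]$ becomes $R[\oS,T]$, then $R[\oT,S]$, and then $R[\oT,T]$ again.
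This is the TE.

Conversely, by (\ref{fact}) the TE is equivalent to
\[
\oE\;T_{12}\,(\oT_1T_3\oT_2)_b=(T_3\oT_2T_1)_b\,\oT_{13}\;E,
\]
where $E=T_{2a}T_{12}(T_1T_2)_a^{-1}$ and
$\oE=(\oT_3\oT_1)_c^{-1}\oT_{13}\oT_{3c}$. We separate the variables as in
\cite{KS}. The label $a$ occurs only in $E$, so solving for $E^{\pm1}$ shows
that $E=S_{12}$ with $S$ invertible. The label $c$ occurs only in $\oE$, so
$\oE=\oS_{13}$ with $\oS$ invertible. These two equalities and the displayed
one are (\ref{st}).\eop

\begin{prop}
Equations (\ref{st}) imply (\ref{s1})--(\ref{s3}).
\end{prop}
{\it Proof}. For the pentagon equations we follow \cite{KS}. The first rule
(\ref{st}) gives
\begin{align*}
S_{12}S_{13}S_{23}\,T_1T_2T_3&=T_3\,S_{12}T_{13}T_{23}=T_3T_{23}T_{12},\\
S_{23}S_{12}\,T_1T_2T_3&=S_{23}T_2T_3\,T_{12}=T_3T_{23}T_{12},
\end{align*}
whence (\ref{s1}). The same lines, with all products reversed and all letters
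barred, derive (\ref{s2}) from the second rule.

For the ten-term relation put $M=T_{ac}\oT_{bc}$ and
\[
U^i=S_{ia}T_{ic},\quad \oU^i=\oS_{ia}T_{ib}\oT_{ic},\qquad
V^i=T_{ia},\quad \oV^i=T_{ic}\oT_{ia}S_{ib}.
\]
The first and third rules (\ref{st}) say that $U^iM=MV^i$ and
$\oU^iM=M\oV^i$. Sorting by letters, as in Proposition~\ref{lines}, we get
\begin{align*}
\oV^1V^2\oV^3&=(T_1T_3)_c\,(\oT_1T_2\oT_3)_a\,(S_1S_3)_b,\\
V^3\oV^2V^1&=(T_2)_c\,(T_3\oT_2T_1)_a\,(S_2)_b.
\end{align*}
Using (\ref{mixed}) on the lines $c,a$, and (\ref{s1}) on the line $b$ as in
(\ref{three}), we find
\[
R[\oS,S]\;\oV^1V^2\oV^3=V^3\oV^2V^1\;R[\oT,S].
\]
Conjugation by $M$ replaces $V,\oV$ by $U,\oU$. Sorting again, and then using
(\ref{mixed}) on the lines $c,b$, we obtain
\begin{align*}
R[\oS,S]\,&(\oS_1S_2\oS_3)_a\,(T_1T_3)_b\,(\oT_1T_2\oT_3)_c\\
&=(S_3\oS_2S_1)_a\,(T_2)_b\,(T_3\oT_2T_1)_c\,R[\oT,S]\\
&=(S_3\oS_2S_1)_a\,R[\oS,S]\,(T_1T_3)_b\,(\oT_1T_2\oT_3)_c.
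\end{align*}
The last two brackets are invertible and cancel. What remains is the third
relation (\ref{three}), which is (\ref{s3}) multiplied on the left by
$P_{23}$.\eop

\section{Summary}

For the elements (\ref{rb}), the TE and the FSE are two instances of relation
(\ref{wlll}). Its triple products factor along three lines. The two pentagon
equations carry $W$ across the two outer lines, and the ten-term relation
carries it across the middle one. The words on the lines are the same in both
instances, up to primes on the labels, which explains why one system of
equations serves both dimensions.

\end{document}
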